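# A short proof of Sono's theorem on clusters of products of two primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that infinitely many intervals of length $e^{24\sqrt\rho}$ contain $\rho+1$ products of two distinct primes, for every large $\rho$. This contains Sono's theorem and removes its hypotheses. The sieve weight is written in an orthogonal basis, and its moments are found by replacing $n+h_1,\dots,n+h_k$ with independent residues. An optional last section recovers the best known bound, due to Zhao, from a weaker hypothesis.

## 1. Introduction

An *$E_2$-number* is a product of two distinct primes. Let $q_1<q_2<\cdots$ be the $E_2$-numbers, and put
$$H_\rho=\liminf_{n\to\infty}\,(q_{n+\rho}-q_n).$$

### Previous results

Goldston, Graham, Pintz and Yıldırım [2] proved that $H_\rho\ll\rho e^\rho$. Sono's main theorem [10, Theorem 1.1] says that if the primes and the $E_2$-numbers both have level of distribution $\theta>0$, then for every $\varepsilon>0$ and all large $\rho$,
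$$H_\rho\le\exp\Big(\frac{(2+\varepsilon)\rho}{3\theta\log\rho}\Big).\tag{S}$$
Both hypotheses hold for $\theta=1/2$, by the theorems of Bombieri–Vinogradov and Motohashi [6].

Neshime improved (S) to $H_\rho\ll\sqrt\rho\,\exp\sqrt{8\rho/\theta}$; see [10, Remark 7.1]. Liu, Park and Song [4] proved analogous bounds for products of any fixed number of primes. The best known bound is Zhao's [11]: under Sono's two hypotheses,
$$H_\rho\le\exp\Big(\Big(\frac{\pi}{\sqrt{2\theta}}+o(1)\Big)\sqrt\rho\Big).\tag{Z}$$

### Results

A set $\{h_1,\dots,h_k\}$ of integers is *admissible* if it misses a residue class modulo every prime.

**Theorem 1.** *Let $k$ be sufficiently large and let $\{h_1,\dots,h_k\}$ be admissible. For infinitely many $n$, at least $(\log k)^2/512$ of the numbers $n+h_i$ are $E_2$-numbers. Consequently $H_\rho\le e^{24\sqrt\rho}$ for all large $\rho$.*

Theorem 1 is unconditional. Since $\sqrt\rho=o(\rho/\log\rho)$, it implies (S) for every $\theta$ and $\varepsilon$. It is proved in §§2–4. (Sono's numerical results for tuples of size at most six are a separate matter and are not treated here.)

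**Theorem 2.** *If the primes have level of distribution $\theta\in(0,1]$, then (Z) holds. No hypothesis on $E_2$-numbers is needed.*

### What is new

The main contribution is the proof. The earlier proofs of (S) and its improvements rest on Maynard's evaluation of the multidimensional Selberg sieve [5]. That evaluation uses two changes of variables, auxiliary variables for the coprimality conditions, and a summation lemma for multiplicative functions. Sono extends it to four further sums, Liu, Park and Song rerun it with restricted support, and Zhao starts from Sono's final formula. The other standard evaluation of the sieve [8] uses Fourier integrals and the zeta function.

Here the evaluation is replaced by Lemma 1, whose proof is one application of the triangle inequality to a product over primes. It handles both sieve moments at once, for arbitrary bounded coefficients. As a result there is no diagonalisation, no coprimality condition between coordinates, no smoothing and no multiple integral. No sieve asymptotic is quoted, and no distribution theorem for $E_2$-numbers is used.

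Several ideas are borrowed. The positivity argument is that of Goldston, Pintz and Yıldırım, as in [2]. The weights are those of Maynard and Tao [5, 8] in other coordinates; the truncated product with a profile like $1/t$, and its probabilistic analysis, are also theirs. Taking the smaller prime factor beyond the range of each sieve variable comes from [10, §7] and [4]. The functions $\psi_r$ below are normalised Ramanujan sums, or Selberg's pseudocharacters, whose link with the Selberg sieve is classical [3, 7, 9].

## 2. Preliminaries

We use the prime number theorem, Mertens' estimates, the Bombieri–Vinogradov theorem (see [1] for these), and two standard facts.

**A harmonic sum.** For fixed $W$, as $x\to\infty$,
$$\sum_{r\le x,\ (r,W)=1}\frac{\mu^2(r)}{\varphi(r)}\sim\frac{\varphi(W)}W\log x.\tag{1}$$
Indeed, write $1_{(r,W)=1}\,\mu^2(r)r/\varphi(r)=\sum_{d\mid r}\xi(d)$. The Euler product shows that $\sum\xi(d)/d$ converges absolutely to $\varphi(W)/W$. The left side of (1) is $\sum_d(\xi(d)/d)\sum_{j\le x/d}1/j$, so dominated convergence gives (1).

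**Primes in progressions.** Let $\pi^\flat(x)$ count the primes in $[x,2x)$, and let $\pi^\flat(x;d,a)$ count those congruent to $a$ modulo $d$. Put
$$\Delta(x;d)=\max_{(a,d)=1}\Big|\frac{\pi^\flat(x;d,a)}{\pi^\flat(x)}-\frac1{\varphi(d)}\Big|.$$
The primes have *level of distribution* $\theta\le1$ if $\sum_{d\le x^\vartheta}\mu^2(d)\Delta(x;d)\ll_{A,\vartheta}(\log x)^{-A}$ for all $\vartheta<\theta$ and $A>0$. The Bombieri–Vinogradov theorem says that this holds for $\theta=1/2$.

Let $\omega(d)$ be the number of primes dividing $d$. Level $\theta$ implies that, for fixed $C$ and $\vartheta<\theta$,
$$\sum_{d\le x^\vartheta}\mu^2(d)\,C^{\omega(d)}\Delta(x;d)=o(1).\tag{2}$$
This follows by Cauchy–Schwarz, because the trivial bound $\Delta(x;d)\ll(\log x)/\varphi(d)$ gives $\sum_{d\le x}\mu^2(d)C^{2\omega(d)}\Delta(x;d)\ll_C(\log x)^{C^2+1}$.

**Notation.** Fix the admissible set, translated so that all $h_i\ge0$. Let $w>\max h_i$ be a large constant, and let $N\to\infty$. From now on, implied constants depend only on $k$ unless indicated, and $o(1)$ refers to $N\to\infty$ with $w$ fixed. Given $y$ with $w<y<N^{1/3}$, put
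$$W=\prod_{p\le w}p,\qquad P=\prod_{w<p\le y}p,\qquad B=\frac{\varphi(W)}W\log N.$$
Mertens' estimate gives $P/\varphi(P)\ll B$. By admissibility, we can choose $n_0$ with every $n_0+h_i$ coprime to $W$.

## 3. The weight and its moments

For $p\mid P$ and $r\mid P$ define
$$\psi_p(x)=\begin{cases}-1,&p\mid x,\\ 1/(p-1),&p\nmid x,\end{cases}\qquad\qquad\psi_r=\prod_{p\mid r}\psi_p.$$
Modulo $p$, the function $\psi_p$ has mean $0$ and mean square $1/(p-1)$. Hence the $\psi_r$ are orthogonal modulo $P$, and $\psi_r$ has mean square $1/\varphi(r)$. Also $\psi_r(x)=1/\varphi(r)$ whenever $(x,P)=1$.

Let $\mathbf r=(r_1,\dots,r_k)$ run over all $k$-tuples of divisors of $P$. For real coefficients with $|c(\mathbf r)|\le1$, put
$$F(x_1,\dots,x_k)=\sum_{\mathbf r}c(\mathbf r)\prod_{i=1}^k\psi_{r_i}(x_i),\qquad f(n)=F(n+h_1,\dots,n+h_k).$$
Our sieve weight is $f(n)^2$.

If the $x_i$ are independent and uniform modulo $P$, orthogonality shows that the mean of $F^2$ is exactly
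$$I=\sum_{\mathbf r}\frac{c(\mathbf r)^2}{\prod_i\varphi(r_i)}.$$
If we condition on $(x_m,P)=1$, orthogonality in the other coordinates shows that the mean is exactly
$$J_m=\sum_{(r_i)_{i\ne m}}\frac1{\prod_{i\ne m}\varphi(r_i)}\Big(\sum_{r_m}\frac{c(\mathbf r)}{\varphi(r_m)}\Big)^2.$$

The key lemma says that the shifts $n+h_i$ behave in the same way. Write $\mathbb E$ for the average over $n$ modulo $P$, and $\mathbb E_m$ for the average over those $n$ with $(n+h_m,P)=1$.

**Lemma 1.** *We have $\mathbb Ef^2=I+O(B^k/w)$ and $\mathbb E_mf^2=J_m+O(B^{k+1}/w)$.*

*Proof.* We compare the vector $(n+h_i)_i$ with the independent vector $(x_i)_i$. For the second assertion, both are conditioned on the $m$th coordinate being coprime to $P$.

For $U,V\subseteq\{1,\dots,k\}$, let $a_p(U,V)$ be the mean of
$$\prod_{i\in U}\psi_p(n+h_i)\prod_{i\in V}\psi_p(n+h_i).\tag{3}$$
Let $b_p(U,V)$ be the same mean with $x_i$ in place of $n+h_i$. By the Chinese remainder theorem, the coefficient of $c(\mathbf r)c(\mathbf s)$ in the mean of $f^2$ is
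$$\prod_{p\mid P}a_p(U_p,V_p),\qquad\text{where } U_p=\{i:p\mid r_i\},\quad V_p=\{i:p\mid s_i\}.$$
In the mean of $F^2$ it is $\prod_pb_p(U_p,V_p)$.

The expression (3) is bounded by $1$ and depends only on the set of coordinates divisible by $p$. The $h_i$ are distinct modulo $p$. So for either vector, this set equals $\{i\}$ with probability $1/p+O(p^{-2})$, except that the probability is $0$ for a conditioned coordinate. It has two or more elements with probability $O(p^{-2})$. Writing $\|a\|=\sum_{U,V}|a(U,V)|$, we obtain
$$\|a_p-b_p\|\ll p^{-2}.$$
By independence,
$$\|b_p\|=\Big(\frac p{p-1}\Big)^\kappa,$$
with $\kappa=k$ in the first case and $\kappa=k+1$ in the second. Indeed, a free coordinate contributes a factor $1+\frac1{p-1}$, and a conditioned one contributes $(1+\frac1{p-1})^2$.

Now expand $\prod_p\big(b_p+(a_p-b_p)\big)$, take absolute values, and sum over $\mathbf r,\mathbf s$, that is, over all choices of the sets $U_p,V_p$. Since $|c|\le1$, the two means differ by at most
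$$\prod_{p\mid P}\big(\|b_p\|+\|a_p-b_p\|\big)-\prod_{p\mid P}\|b_p\|
=\Big(\frac P{\varphi(P)}\Big)^\kappa\Big(\prod_{p\mid P}\big(1+O(p^{-2})\big)-1\Big)\ll\frac{B^\kappa}w.\qquad\square$$

We next pass from residues to integers. Let
$$\mathcal N=\{n: N-w\le n<2N,\ n\equiv n_0\ (\mathrm{mod}\ W)\}.$$
For a prime $\ell\le N^{1/3}$, let $\mathcal N_{m,\ell}$ be the set of $n\in\mathcal N$ such that $n+h_m=\ell q$ for a prime $q\in[N/\ell,2N/\ell)$. Here $q>\ell$. Thus $n+h_m$ is an $E_2$-number, and for fixed $m$ the sets $\mathcal N_{m,\ell}$ are disjoint.

**Lemma 2.** *Suppose that $c$ is supported on $r_1\cdots r_k\le N^{1/8}$. Then, uniformly for primes $y<\ell\le N^{1/3}$,*
$$\frac WN\sum_{n\in\mathcal N}f(n)^2=\mathbb Ef^2+o(1),\qquad
\frac{\varphi(W)}{\pi^\flat(N/\ell)}\sum_{n\in\mathcal N_{m,\ell}}f(n)^2=\mathbb E_mf^2+o(1).$$

*Proof.* Expand $f^2$. The term $\Phi(n)$ indexed by $(\mathbf r,\mathbf s)$ has period
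$$d=\operatorname{lcm}(r_1,\dots,r_k,s_1,\dots,s_k)\le N^{1/4},$$
a divisor of $P$. Since $|\psi_p|\le1$ and $\sum_{a\bmod p}|\psi_p(a)|=2$, we have $\sum_{a\bmod d}|\Phi(a)|\le2^{\omega(d)}$. Each $d$ arises from at most $4^{k\omega(d)}$ pairs $(\mathbf r,\mathbf s)$. So in either formula the error is at most
$$\sum_{d\mid P,\ d\le N^{1/4}}C^{\omega(d)}\delta_d,\qquad C=2\cdot4^k.$$
Here $\delta_d$ is the largest absolute difference between the normalised count of $n$ in a class modulo $d$ and the probability of that class under $\mathbb E$ or $\mathbb E_m$.

In the first formula $\delta_d\ll_w1/N$, which suffices.

In the second, the conditions $n\equiv n_0\pmod W$ and $n\equiv a\pmod d$ put $q$ in one class modulo $Wd$. If $(a+h_m,d)>1$, both the count and the probability are zero. Otherwise the class of $q$ is reduced and the probability is $1/\varphi(d)$. Thus $\delta_d\le\varphi(W)\Delta(N/\ell;Wd)$. Since $Wd\le(N/\ell)^{2/5}$ for large $N$, (2) finishes the proof. $\square$

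## 4. Proof of Theorem 1

**The coefficients.** Put
$$L=\tfrac12\log k,\qquad\eta=\frac1{32kL},\qquad z=N^\eta,\qquad y=z^{\sqrt k}\le N^{1/40}.$$
Let $g(r)=\log z/\log r$ for $z<r\le y$, and $g(r)=0$ otherwise. Take
$$c(\mathbf r)=g(r_1)\cdots g(r_k)\quad\text{if }r_1\cdots r_k\le N^{1/8},$$
and $c(\mathbf r)=0$ otherwise. Every squarefree $r\le y$ coprime to $W$ divides $P$. So (1) and partial summation give
$$S_1:=\sum_{r\mid P}\frac{g(r)}{\varphi(r)}\sim\eta BL,\qquad
S_2:=\sum_{r\mid P}\frac{g(r)^2}{\varphi(r)}\sim\eta B\,(1-k^{-1/2}).$$

Clearly $I\le S_2^k$. To bound $J_m$ from below, choose the $r_i$ with $i\ne m$ independently, giving each $r\mid P$ probability $g(r)^2/(\varphi(r)S_2)$. Since $g(r)^2\log r=g(r)\log z$, the mean of each $\log r_i$ is
$$\frac{S_1}{S_2}\log z\le\frac{\log N}{30k}$$
for large $k$ and $N$. By Markov's inequality, $\prod_{i\ne m}r_i\le N^{1/10}$ with probability at least $2/3$. On this event the cutoff in $c$ excludes no $r_m\le y$. Keeping only these terms of $J_m$ gives, for large $N$,
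$$J_m\ge\tfrac23\,S_1^2S_2^{k-1}\ge\tfrac23\,\eta BL^2S_2^k.$$

We have $B\ll S_2$ with a constant independent of $w$. We can therefore fix $w$ so large that Lemmas 1 and 2 give
$$\sum_{n\in\mathcal N}f(n)^2\le\frac{2N}WS_2^k,\qquad
\sum_{n\in\mathcal N_{m,\ell}}f(n)^2\ge\frac{\pi^\flat(N/\ell)}{2\varphi(W)}\,\eta BL^2S_2^k\tag{4}$$
for all large $N$, all $m$, and all primes $y<\ell\le N^{1/3}$.

**Counting.** By the prime number theorem and Mertens' estimate,
$$\sum_{y<\ell\le N^{1/3}}\pi^\flat(N/\ell)\ge(1+o(1))\frac N{\log N}\log\frac1{3\eta\sqrt k}\ge\frac{LN}{\log N}.$$
Let $\nu(n)$ be the number of $E_2$-numbers among $n+h_1,\dots,n+h_k$. Summing the second inequality of (4) over $m$ and $\ell$, and dividing by the first, we get
$$\frac{\sum_{n\in\mathcal N}\nu(n)f(n)^2}{\sum_{n\in\mathcal N}f(n)^2}\ge\frac{k\eta L^3}4=\frac{(\log k)^2}{512}.$$
So for every large $N$, some $n\in\mathcal N$ has $\nu(n)\ge(\log k)^2/512$. This is the first assertion.

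For the second, take $k=\lceil e^{23\sqrt\rho}\rceil$, so that $(\log k)^2/512>\rho$. The first $k$ primes exceeding $k$ form an admissible set: they miss $0$ modulo each $p\le k$, and are too few to cover the classes modulo any $p>k$. This set has diameter $O(k\log k)$, with an absolute constant. Hence $H_\rho\le e^{24\sqrt\rho}$ for large $\rho$. $\blacksquare$

This completes the proof of Sono's theorem.

## 5. Addendum: proof of Theorem 2

To reach the constant in (Z), we use primes $\ell\le y$ and a cosine profile, the derivative of the extremal function found by Zhao [11].

Fix $0<\alpha<\theta/2$ and $0<\varepsilon<1$. Implied constants may now also depend on these. Redefine
$$L=\log k,\qquad T=(1+\varepsilon)kL/2,\qquad\eta=\alpha/T,\qquad z=N^\eta,\qquad y=z^k.$$
Since $k\eta\to0$ as $k\to\infty$, we may assume that $y<N^{1/3}$ and $2\alpha<\theta(1-k\eta)$. The coefficients will be supported on $r_1\cdots r_k\le N^\alpha=z^T$, and $\ell$ will run over the primes in $(z,y]$.

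**The two lemmas when $\ell\mid P$.** Let $v$ be a uniformly random unit modulo $P$. Replace the conditioning in §3 by $n+h_m=\ell v$ and $x_m=\ell v$, respectively. Since $\psi_r(\ell v)=\psi_r(\ell)$, the mean of $F^2$ becomes
$$J_m(\ell)=\sum_{(r_i)_{i\ne m}}\frac1{\prod_{i\ne m}\varphi(r_i)}\Big(\sum_{r_m}c(\mathbf r)\psi_{r_m}(\ell)\Big)^2.$$

In Lemma 1 only the factor at $p=\ell$ changes. For both vectors, the set of coordinates divisible by $\ell$ is $\{m\}$ with probability $1-O(1/\ell)$. So $\|a_\ell-b_\ell\|\ll1/\ell<1/w$, while $1\le\|b_\ell\|\le4^k$. The error is still $O(B^{k+1}/w)$.

In Lemma 2 we now have $d\le N^{2\alpha}$. The first formula needs only $2\alpha<1$. For the second, the congruence $\ell q-h_m\equiv a\pmod d$ is either insoluble or fixes $q$ modulo $d'=d/(d,\ell)$, exactly as it does $v$. Hence $\delta_d\le\varphi(W)\Delta(N/\ell;Wd')$. Each $d'$ comes from at most two values of $d$, and $\omega(d)\le\omega(d')+1$. Also $Wd'\le(N/\ell)^\vartheta$ for a fixed $\vartheta<\theta$, so (2) applies. Therefore, for large $N$,
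$$\frac WN\sum_{n\in\mathcal N}f(n)^2=I+O\Big(\frac{B^k}w\Big),\qquad
\frac{\varphi(W)}{\pi^\flat(N/\ell)}\sum_{n\in\mathcal N_{m,\ell}}f(n)^2=J_m(\ell)+O\Big(\frac{B^{k+1}}w\Big).\tag{5}$$

**The coefficients.** Let
$$G(u)=\frac1u\cos\frac{\pi\log u}{2L}\quad(1<u\le k),$$
and $G(u)=0$ otherwise. Put $g(r)=G(\log r/\log z)$. Take $c(\mathbf r)=\prod_ig(r_i)$ when $r_1\cdots r_k\le z^T$, and $c(\mathbf r)=0$ otherwise.

The number $\gamma=\int G^2$ is at most $1$, and tends to $1$ as $k\to\infty$. Moreover,
$$\int uG(u)^2\,du=\frac L2,\qquad\int u^2G(u)^2\,du\le k.$$
With $S_2$ defined as before, (1) gives $S_2\sim\gamma\eta B$, and again $I\le S_2^k$.

Choose the $r_i$ with $i\ne m$ at random as in §4. For large $k$ and $N$, the sum $\sum_{i\ne m}\log r_i/\log z$ has mean at most $(1+\varepsilon/2)kL/2$ and variance at most $2k^2$. By Chebyshev's inequality, it exceeds $T-k$ with probability at most $2/(\varepsilon L/4-1)^2\le\varepsilon$. Thus
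$$J_m(\ell)\ge(1-\varepsilon)\lambda(\ell)^2S_2^{k-1},\tag{6}$$
where
$$\lambda(\ell)=\sum_{r\mid P}g(r)\psi_r(\ell)=\sum_{r\mid P,\ \ell\nmid r}\frac{g(r)-g(\ell r)}{\varphi(r)}.$$

Dropping the condition $\ell\nmid r$ costs $O(B/\ell)=o(B)$. Put $t=\log\ell/\log z\in(1,k]$. By (1) and partial summation,
$$\frac{\lambda(\ell)}{\eta B}=\int_0^\infty\big(G(u)-G(u+t)\big)\,du+o(1)=\frac{2L}\pi\sin\frac{\pi\log t}{2L}+o(1).$$
This is uniform in $t$, because the translates of $G$ have uniformly bounded variation. Mertens' estimate now gives
$$\sum_{z<\ell\le y}\frac{\lambda(\ell)^2}\ell\sim(\eta B)^2\,\frac{4L^2}{\pi^2}\int_1^k\sin^2\Big(\frac{\pi\log t}{2L}\Big)\frac{dt}t=(\eta B)^2\,\frac{2L^3}{\pi^2}.\tag{7}$$

**Counting.** Combine (5)–(7) with $\pi^\flat(N/\ell)\ge(1+o(1))N/(\ell\log N)$. This gives
$$\begin{aligned}
\frac{\sum_{n\in\mathcal N}\nu(n)f(n)^2}{\sum_{n\in\mathcal N}f(n)^2}
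&\ge\frac{(1-\varepsilon)k}{BS_2}\sum_{z<\ell\le y}\frac{\lambda(\ell)^2}\ell-O(1/w)-o(1)\\
&\ge\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{4\alpha}{\pi^2}(\log k)^2-O(1/w)-o(1).
\end{aligned}$$
Take $w$ and then $N$ large. The numbers $\alpha<\theta/2$ and $\varepsilon$ were arbitrary. Hence, as $k\to\infty$, every admissible $k$-set has infinitely many translates containing at least $(2\theta/\pi^2-o(1))(\log k)^2$ $E_2$-numbers. The admissible set of diameter $O(k\log k)$ from §4 now gives (Z). $\blacksquare$

## References

1. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
2. D. A. Goldston, S. W. Graham, J. Pintz and C. Y. Yıldırım, *Small gaps between products of two primes*, Proc. Lond. Math. Soc. (3) 98 (2009), 741–774.
3. I. Kobayashi, *A note on the Selberg sieve and the large sieve*, Proc. Japan Acad. 49 (1973).
4. Y. Liu, P. S. Park and Z. Q. Song, *Bounded gaps between products of distinct primes*, Res. Number Theory 3 (2017), Paper 26; arXiv:1607.03887.
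5. J. Maynard, *Small gaps between primes*, Ann. of Math. (2) 181 (2015), 383–413.
6. Y. Motohashi, *An induction principle for the generalization of Bombieri's prime number theorem*, Proc. Japan Acad. 52 (1976), 273–275.
7. Y. Motohashi, *A note on the large sieve. II*, Proc. Japan Acad. Ser. A 53 (1977).
8. D. H. J. Polymath, *Variants of the Selberg sieve, and bounded intervals containing many primes*, Res. Math. Sci. 1 (2014), Art. 12; arXiv:1407.4897.
9. A. Selberg, *Remarks on sieves*, Proceedings of the 1972 Number Theory Conference, Univ. Colorado, Boulder, 1972.
10. K. Sono, *Small gaps between the set of products of at most two primes*, J. Math. Soc. Japan 72 (2020), 81–118; arXiv:1605.02920.
11. G. Zhao, *A note on large clusters of $E_2$-numbers*, arXiv:2609.35548 (2026).
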